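# On the Exact Degrees of Freedom of the Multi-Relay MIMO Y Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three users with $M$ antennas each exchange pairwise messages through $K$ separated relays with $N$ antennas each. Ding, Yuan and Liew posed the linear design problem for this channel as a system of matrix equations and derived an achievable number of degrees of freedom (DoF). We show that, for $K\ne2$, their system with $d$ streams per message is almost surely solvable if and only if $2d\le M$, $3d\le KN$ and $3d<M+N\sqrt{K/6}$. For $K=2$ the same criterion holds outside the range $4/3<M/N<1.437$. Inside that range a correction term appears, and we determine the exact spatially normalized linear DoF for every $(M,N,K)$. We then allow arbitrary codes, antenna numbers and message rates. For almost every constant channel, the whole six-dimensional DoF region equals that of fully cooperating relays. In particular, the conjecture that the cooperation bound is loose is false.

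## I. Introduction

In the MIMO Y channel of Lee, Lim and Chun [2], each of three users sends a message to each of the other two through a relay. Its sum DoF was found in [3]. Its DoF region was found for a relay with few antennas in [4], and for all antenna numbers by Liu, Yuan and Tao [5]. The optimal schemes process all relay antennas jointly.

Ding, Yuan and Liew [1] replaced the relay by $K$ separated relays. Their linear scheme meets the cooperation bound $\min\{3M/2,KN\}$ when $M/N$ is small or large. They conjectured that the bound is loose in between, and asked for the DoF region with unequal antenna numbers. We know of no published improvement of their theorem.

For one-way traffic, Shomorony and Avestimehr [6] showed that separated relays lose no DoF. Their aligned network diagonalization builds on real interference alignment [7] and makes the first hop imitate the inverse of the second. It uses one relay antenna per stream, while the Y channel must carry up to two streams per relay antenna.

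This paper makes two contributions.

- **The linear problem.** We determine the optimal performance in the linear framework of [1], with a matching converse. We first reduce solvability to the rank of a differential, as was done for interference channels in [8], [9]. We then compute this rank by a dimension count in the spirit of Schofield [10].
- **The DoF region.** We determine the DoF region for arbitrary antenna numbers and arbitrary codes. We use the idea of [6] that a relay decodes a polynomial in the channel gains and evaluates it at another point. We combine it with a lattice covering argument and with a virtual uplink suited to Y-channel traffic.

*Notation:* The indices $i,j,l$ always denote the three users $0,1,2$ in some order, and $x^+=\max\{x,0\}$. For a space $S$ of column vectors, $S^\perp$ is the space of row vectors annihilating it. The words open, dense and irreducible refer to the Zariski topology. A property is generic if it holds on a dense open set, and a map is dominant if its image is dense. We use two standard facts. The image of an algebraic map into $\mathbb C^r$ is either null or contains a dense open set. A dominant map of irreducible varieties is generically a submersion.

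## II. System Model

### A. Channel Model

User $j$ has $M_j$ antennas, relay $k\in\{0,\dots,K-1\}$ has $N_k$ antennas, and $n=\sum_kN_k$. With the relay signals stacked, the uplink and downlink are

$$y_{\rm R}=\sum_jH_jx_j+z_{\rm R},\qquad y_i=G_ix_{\rm R}+z_i. \tag{1}$$

The matrices $H_j\in\mathbb C^{n\times M_j}$ and $G_i\in\mathbb C^{M_i\times n}$ are constant and known to all nodes. We write $H$ and $G$ for the two collections. The noises are independent complex Gaussian, and every node has power $P$.

A code uses the uplink $T$ times and then the downlink $T$ times. Each relay's transmission depends only on its own observations. The *symmetric* channel has $M_j=M$ and $N_k=N$.

### B. Degrees of Freedom

If the message from user $i$ to user $j$ has $TR_{ij}$ bits, its DoF is $d_{ij}=\lim_{P\to\infty}R_{ij}/\log P$. The DoF region is the closure of the set of achievable tuples. As in [1], the total DoF is $d_{\rm sum}=\frac12\sum d_{ij}$, where the factor $\frac12$ accounts for the two phases.

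### C. Linear Processing

Let $\mathcal F$ be the space of matrices $F=\mathrm{diag}(F_0,\dots,F_{K-1})$ with $F_k\in\mathbb C^{N_k\times N_k}$. A linear scheme consists of $F\in\mathcal F$, precoders $U_{jl}\in\mathbb C^{M_j\times d_{jl}}$, and post-processors $V_i\in\mathbb C^{(d_{ji}+d_{li})\times M_i}$. The design problem of [1] is

$$V_iG_iFH_jU_{jl}=0, \tag{2a}$$

$$V_iG_iF\,[H_jU_{ji},\;H_lU_{li}]\ \text{ is invertible}, \tag{2b}$$

for all orderings of the users.

For the symmetric channel, a positive integer $d$ is *feasible* if (2), with all $d_{ij}=d$, is solvable for almost every $(H,G)$. The spatially normalized linear DoF is

$$d_{\rm lin}=\sup\{3d/t:\ t\in\mathbb N,\ d\text{ is feasible for }(tM,tN,K)\}.$$

**Lemma 1.** *For fixed stream numbers, the solutions $(H,G,F,U,V)$ of (2) form an irreducible variety, if there are any. The same holds with $F$ fixed to $I$.*

*Proof.* Condition (2b) forces $V_iG_iF$ to have full row rank. Together with (2a), it forces $[U_{ji},U_{jl}]$ to have full column rank. Over the open set of $(G,F,U,V)$ with these ranks, (2a) is a system of independent linear equations in $H$, so it defines a vector bundle. Condition (2b) selects an open subset. ∎

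## III. Optimal DoF of the Multi-Relay MIMO Y Channel

### A. Known Bounds

For the symmetric channel, relay cooperation and [3] give

$$d_{\rm sum}\le\min\{3M/2,\,KN\}. \tag{3}$$

Theorem 1 of [1] gives the achievable value

$$d^*=\min\left\{\frac{3M}2,\ \max\Big\{M+\frac{5MN}{9M+N},\frac{\sqrt{3K}N}2\Big\},\ M+\frac{KN^2}{3M},\ KN\right\}. \tag{4}$$

It is obtained from particular solutions of (2), with symbol extension for fractional values.

### B. Main Result

Put

$$c=(3d-M)^+,\qquad z=(3M-4N)^+,\qquad \theta=\frac{24-\sqrt6}{15}\approx1.4367.$$

Call $(M,N,K)$ *exceptional* if $K=2$ and $4/3<M/N<\theta$.

**Theorem 1.** *Consider the symmetric channel.*

*(a) If $(M,N,K)$ is not exceptional, then $d$ is feasible if and only if*

$$2d\le M,\qquad 3d\le KN,\qquad 6c^2<KN^2. \tag{5}$$

*Hence*

$$d_{\rm lin}=\min\Big\{\frac{3M}2,\ KN,\ M+N\sqrt{K/6}\Big\}. \tag{6}$$

*(b) If $(M,N,K)$ is exceptional, replacing the last condition of (5) by $6c^2+z^2<2N^2$ gives necessary conditions. Replacing it by $6c^2+z(2N-3c)<2N^2$ gives sufficient conditions. Moreover,*

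$$d_{\rm lin}=\min\Big\{\frac{3M}2,\ 2N,\ M+\sqrt{(2N^2-z^2)/6}\Big\}. \tag{7}$$

**Corollary 1.** *For $K\ge2$ we have $d_{\rm lin}\ge d^*$. The inequality is strict whenever $d^*$ is below the bound (3).*

*Proof.* Since $\min\{3M/2,x\}\le M+x/3$, formula (4) gives $d^*\le M+N\max\{5/9,\sqrt{K/12}\}$. The last term of (6) is strictly larger. So is the last term of (7), which exceeds $M+(2-\theta)N>M+0.56N$. ∎

For example, let $M=3N$ with $N$ even. Then 14 relays are necessary and sufficient for $d=M/2$, while (4) requires 27.

**Theorem 2.** *For all antenna numbers and almost every $(H,G)$, the DoF region of (1) is the set $\mathcal D$ of nonnegative tuples satisfying, for all orderings of the users,*

$$d_{ij}+d_{il}\le M_i,\qquad d_{ji}+d_{li}\le M_i,\qquad d_{ij}+d_{il}+d_{jl}\le n. \tag{8}$$

*The region is achieved with every relay antenna operating separately.*

The set $\mathcal D$ is the region of [5] for a single relay with $n$ antennas.

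**Corollary 2.** *For every $(M,N,K)$, the optimal total DoF of the symmetric channel is $\min\{3M/2,KN\}$.*

*Proof.* Take all $d_{ij}=\min\{M/2,KN/3\}$ in (8), and use (3). ∎

*Remark 1.* For $K\ge3$, we have $d_{\rm lin}<\min\{3M/2,KN\}$ exactly when $\sqrt{2K/3}<M/N<K-\sqrt{K/6}$. Thus separating the relays causes a loss for the schemes (2), but not for general codes.

## IV. Proof of Theorem 1

### A. Regular Channels

Condition (2b) gives $2d\le M$. The matrix $FH_jU_{jl}$ has rank $d$ and its columns lie in $\ker V_iG_i$, which has dimension $n-2d$. Hence $3d\le n$.

If $M>3d$, the remaining necessary conditions are automatic, and for sufficiency we may disable user antennas until $M=3d$. So assume $2d\le M\le3d\le n$. Put $e=M-2d$ and $m=n-M$. Then

$$d=c+e,\qquad M=2c+3e,\qquad m\ge c.$$

For a channel whose matrices have rank $M$, define

$$Y_j=\operatorname{im}H_j,\quad Z_i=\ker G_i,\quad Q_{ij}=Z_i\cap Y_j,\quad L_{ij}=(Z_i+Y_j)^\perp.$$

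The spaces $Q_{ij}$ and $L_{ij}$ correspond to the kernel and the left kernel of $G_iH_j$. Call the channel *regular* if, for all orderings,

$$\dim Q_{ij}=c,\qquad Q_{ij}\cap Q_{lj}=0,\qquad L_{ij}\cap L_{il}=0.$$

Let $\mathcal R$ be the set of regular channels.

Here is a regular channel with a solution for $F=I$. Write $\mathbb C^n=W_0\oplus W_1\oplus W_2\oplus W_*$ and $W_i=W_i'\oplus W_i''$, with $\dim W_i'=c$ and $\dim W_i''=e$. Let $H_j$ be the inclusion of $W_i\oplus W_l\oplus W_j''$, and let $G_j$ be the projection onto that space. Let $U_{jl}$ be the inclusion of $W_i$, and let $V_i$ be the projection onto $W_j\oplus W_l$. We call this the *reference solution*.

The set $\mathcal R$ is irreducible. Indeed, choose $G$ of full rank and, for each $j$, a full-rank $M\times2c$ matrix $[C_{ij},C_{lj}]$. The equations $G_iH_jC_{ij}=0$ define a vector bundle over these choices, and $\mathcal R$ is the image of an open subset of it.

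Near any of its points, $\mathcal R$ is defined by the vanishing of six $c\times c$ Schur complements, one for each $G_iH_j$. The differential of such a complement is the variation of $G_iH_j$, restricted to its left kernel and its kernel. Since $Q_{ij}\cap Q_{lj}=0$, these differentials are jointly onto when $H$ varies. So $\mathcal R$ is smooth of codimension $6c^2$.

### B. A Feasibility Criterion

Call a regular channel *transversal* if the linear map

$$\Phi:\mathcal F\to\mathbb C^{6c^2},\qquad F\mapsto\big((\lambda,q)\mapsto\lambda Fq\ \text{ on }L_{ij}\times Q_{ij}\big)_{i\ne j} \tag{9}$$

is onto. This map is the differential in $F$, at $F=I$, of the six Schur complements of $G_iFH_j$.

**Lemma 2.** *The integer $d$ is feasible if and only if a transversal channel exists.*

*Proof.* We first show that a generic regular channel has a solution with $F=I$. The images of $G_iH_j$ and $G_iH_l$ meet in dimension $M-2c=3e$. Choose an $e$-dimensional subspace $I_i$ of their intersection, and set

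$$\ker V_i=I_i,\qquad \operatorname{im}U_{jl}=(G_iH_j)^{-1}(I_i).$$

Then (2a) holds. These choices form an irreducible bundle over $\mathcal R$. Condition (2b) is open on this bundle and holds at the reference solution. This proves the claim.

Suppose a transversal channel exists. Transversality is open, so we may choose this channel in the open set just found. By the implicit function theorem, every nearby $(H,G)$ admits $F\in\mathcal F$ near $I$ such that $(FH,G)$ lies in that set. Thus (2) is solvable on a set of positive measure, and therefore almost everywhere.

Conversely, suppose $d$ is feasible. In any solution, $G_iFH_j$ maps a $d$-dimensional space into $\ker V_i$, which has dimension $e$. Its nullity is therefore at least $c$. Hence the condition that $F$ is invertible and $(FH,G)$ is regular is open on the solution variety. It holds on a dense subset, by Lemma 1 and the reference solution.

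It follows that $(F,H,G)\mapsto(F^{-1}H,G)$, defined for invertible $F\in\mathcal F$ and $(H,G)\in\mathcal R$, is dominant. It is a submersion at some point, and by equivariance at a point with $F=I$. At that point the variations $(\delta F\,H,0)$ span the normal space of $\mathcal R$. This says that $\Phi$ is onto. ∎

### C. Converse

We always have $\Phi(I)=0$. So transversality implies $6c^2\le KN^2-1$.

In the exceptional case, $z=n-3m$ and $0<z<N$. Take a transversal channel and choose $z$-dimensional spaces

$$X\subseteq Y_0\cap Y_1\cap Y_2,\qquad X'\subseteq(Z_0+Z_1+Z_2)^\perp.$$

Replace $(H,G)$ by $(gH,Gg^{-1})$ for a generic $g$ near $I$. The channel remains transversal, and projection to the coordinates of relay 0 becomes injective on $X$ and on $X'$.

For $x=(x_0,x_1)\in X$ and $y=(y_0,y_1)\in X'$, put $\Psi=\mathrm{diag}(x_0y_0,-x_1y_1)$. Every $v=(v_0,v_1)\in Z_i$ satisfies $\Psi v=(y_0v_0)x\in Y_j$, so $\Phi(\Psi)=0$. These matrices span a space of dimension $z^2$. It does not contain $I$, because the first block of each of its elements has rank at most $z$. Therefore $6c^2\le2N^2-z^2-1$.

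### D. Achievability

If $c=0$, the reference channel is transversal. For $c\ge1$ we use the following lemma.

**Lemma 3.** *Assume one of the following:*

- *$K\ne2$ and $6c^2<KN^2$;*
- *$K=2$, and either $N\ge9c/5$ or $6c^2+z(2N-3c)<2N^2$.*

*Then there are $2c$-dimensional spaces $S_j\subseteq\mathbb C^n$ and $c\times n$ matrices $L_j$ such that:*

1. *$L_jS_j=0$ and $S_j\cap\ker L_i\cap\ker L_l=0$;*
2. *$\dim(S_j\cap S_l)\ge2c-m$;*
3. *the map $F\mapsto(L_jF|_{S_j})_{j}$ from $\mathcal F$ to $\mathbb C^{6c^2}$ is onto.*

*Proof.* See Appendix I. ∎

Put $Q_{ij}=S_j\cap\ker L_l$. By property 1, these spaces have dimension $c$ and $S_j=Q_{ij}\oplus Q_{lj}$. Also $Q_{ij}\cap Q_{il}=S_j\cap S_l$, so property 2 gives $\dim(Q_{ij}+Q_{il})\le m\le n-2c$. Choose an $m$-dimensional space $Z_i$ with

$$Q_{ij}+Q_{il}\subseteq Z_i\subseteq\ker L_j\cap\ker L_l.$$

Then $Z_i\cap S_j=Q_{ij}$. Choose a generic $M$-dimensional space $Y_j$ between $S_j$ and $\ker L_j$. In $\ker L_j/S_j$, the images of $Z_i$ and $Y_j$ have the complementary dimensions $m-c$ and $M-2c$. Hence

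$$Z_i\cap Y_j=Q_{ij},\qquad Z_i+Y_j=\ker L_j.$$

These spaces define a regular channel. It is transversal by property 3, so $d$ is feasible by Lemma 2.

This proves sufficiency for $K\ne2$, and for $K=2$ with $M<\theta N$. Now let $K=2$ and $M>\theta N$, and suppose $N<9c/5$. Then $5N/9<c\le m<(2-\theta)N$, so

$$6c^2+z(2N-3c)\le6c^2+(2N-3c)^2<2N^2.$$

The last inequality holds because equality occurs at $c/N=(6\pm\sqrt6)/15$. So Lemma 3 applies again, and (a) is proved.

It remains to show that (7) is attained. Lemma 3 handles $N\ge9c/5$, and the next lemma handles the rest.

**Lemma 4.** *In the exceptional case, suppose $N<9c/5$ and $6c^2+z^2<2N^2$. There is an integer $t$ such that $std-tc/3$ is feasible for $(stM,stN,2)$ for every integer $s\ge2$.*

*Proof.* See Appendix II. ∎

Letting $s\to\infty$ gives $d_{\rm lin}\ge3d$ for every $d$ satisfying the necessary conditions. Applying this to all multiples of $(M,N)$ proves (7) and completes the proof of Theorem 1.

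## V. Proof of Theorem 2

### A. Converse

The argument is that of [3], [5]. The first two inequalities in (8) are cut-set bounds.

For the third, give an observer all relay observations and the messages $l\to i$, $l\to j$ and $j\to i$. It can simulate the downlink and run the decoder of user $l$, obtaining the messages $i\to l$ and $j\to l$. It then knows both messages sent by user $j$, so it can also decode $i\to j$. Fano's inequality gives $R_{ij}+R_{il}+R_{jl}\le n\log P+O(1)$.

### B. A Virtual Uplink

**Lemma 5.** *For every integer point of $\mathcal D$, the variety $\mathcal X$ of solutions of (2) with $F=I$ projects dominantly to $G$, and also to $H$.*

*Proof.* Consider the vector bundle in Lemma 1. Its base is nonempty by (8). It suffices to satisfy (2b) somewhere on this bundle for each receiver $i$ separately.

The products $V_iG_i$ may be any matrices of full row rank, and the six products $H_jU_{jl}$ may be prescribed freely. Choose $V_iG_i$, $H_jU_{ji}$ and $H_lU_{li}$ to satisfy (2b) at receiver $i$. Choose $V_lG_l$ of full row rank annihilating $H_jU_{ji}$. This is possible because $d_{il}+d_{jl}+d_{ji}\le n$. Choose $V_jG_j$ in the same way, and set the other four uplink products to zero.

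So $\mathcal X$ is dense in the bundle, and it dominates the space of $G$.

Now normalize $V_i$ so that the matrix in (2b) is the identity, and call its two row blocks $V_{ji}$ and $V_{li}$. The substitution

$$H_j\leftrightarrow G_j^T,\qquad U_{ij}\leftrightarrow V_{ji}^T$$

exchanges normalized solutions for $(d_{ij})$ and for $(d_{ji})$. The region $\mathcal D$ is invariant under this reversal. Hence dominance over $H$ follows from dominance over $G$. ∎

### C. Simulating the Virtual Uplink

Let $\nu=n\sum_jM_j$. Let $\mathcal P_D$ be the integer polynomials in the $\nu$ uplink gains with degree less than $D$ in each. Put $J=D^\nu$, and let $\|f\|$ be the largest absolute coefficient of $f$.

Kleinbock's theorem [11, Thm. 1.1], applied to the nonconstant monomials, gives the following. For almost every complex $H$, every $D\ge2$ and every $\delta>0$, there is $C>0$ with

$$|f(H)|\ge C\|f\|^{1-J/2-\delta}\qquad\text{for all nonzero }f\in\mathcal P_D. \tag{10}$$

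Call $H$ *good* if it has this property and has a nonreal entry.

**Lemma 6.** *Let $H$ and $H'$ be good, and let $\varepsilon>0$. Suppose user antenna $s$ holds a number $x_s$ with $|x_s|\le1$. After one use of the uplink $H$, each relay antenna $r$ can compute $(H'x)_r$ within error $P^{-1/2+\varepsilon}$. The failure probability tends to zero as $P\to\infty$, uniformly in $x$.*

*Proof.* Fix $D$, put $J'=(D+1)^\nu$, and define $q$ by $P=q^{J'+1}$. In the real coefficient space $\mathbb R^J$, consider the convex body

$$\mathcal C=\{f:\ \|f\|\le q,\ |f(H')|\le q^{1-J/2}\}.$$

Its volume is bounded below independently of $q$. By (10), its first successive minimum is at least $q^{-o(1)}$. By Minkowski's second theorem, its last successive minimum is at most $q^{o(1)}$. So the integer translates of $q^{o(1)}\mathcal C$ cover $\mathbb R^J$.

Since $H'$ has a nonreal entry, some real polynomial of norm $O(q)$ takes the value $qx_s$ at $H'$. Therefore antenna $s$ can choose $f_s\in\mathcal P_D$ with

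$$\|f_s\|\le q^{1+o(1)},\qquad |f_s(H')-qx_s|\le q^{1-J/2+o(1)}.$$

It transmits $\sqrt P\,q^{-5/4}f_s(H)$, which meets the power constraint for large $P$.

Relay antenna $r$ receives $\sqrt P\,q^{-5/4}g_r(H)$ plus noise, where

$$g_r(h)=\sum_sh_{rs}f_s(h)\in\mathcal P_{D+1},\qquad \|g_r\|\le q^{1+o(1)}.$$

By (10), distinct polynomials of this size give received points at distance at least $q^{1/4-o(1)}$. So the antenna decodes $g_r$ with probability tending to one. It then computes

$$g_r(H')/q=(H'x)_r+O\big(P^{-J/(2J'+2)+o(1)}\big).$$

Taking $D$ large finishes the proof. ∎

Fix an integer point of $\mathcal D$. On a dense open subset of $\mathcal X$, both projections in Lemma 5 are submersions. The points whose uplink is not good therefore form a null set. By Fubini's theorem, almost every $G$ occurs in a solution $(H',G,U,V)\in\mathcal X$ with $H'$ good. This solution can also be taken in any prescribed dense open subset of $\mathcal X$.

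Suppose the actual uplink $H$ is good. Apply Lemma 6, and let each relay antenna transmit its estimate, clipped at a fixed level and scaled to meet the power constraint. After rescaling, user $i$ observes $\sum_jG_iH_j'x_j$ within error $O(P^{-1/2+\varepsilon})$, with probability tending to one.

Use $x_j=U_{ji}s_{ji}+U_{jl}s_{jl}$. Draw each stream symbol from a square grid of spacing $P^{-1/2+2\varepsilon}$ in a small fixed disc. Each user subtracts its own signal and, by (2), recovers its desired symbols with vanishing error probability. By Fano's inequality and independent random outer codes, each stream carries $1-4\varepsilon$ DoF. Thus every integer point of $\mathcal D$ lies in the DoF region.

### D. Fractional Vertices

Arrange the six messages cyclically as

$$(x_0,\dots,x_5)=(d_{01},d_{02},d_{12},d_{10},d_{20},d_{21}).$$

With indices modulo 6, the constraints of $\mathcal D$ are

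$$x_t\ge0,\qquad x_t+x_{t+1}\le\mu_t,\qquad x_t+x_{t+1}+x_{t+2}\le n,$$

where the $\mu_t$ are integers and $\mu_{t+3}=\mu_t$.

**Lemma 7.** *After relabeling the users, every noninteger vertex of $\mathcal D$ equals $x^\circ+\frac12(1,0,1,0,1,0)$ for an integer vector $x^\circ$.*

*Proof.* Define $\pi_t$ for $t\in\mathbb Z$ by $\pi_0=0$ and $\pi_{t+1}-\pi_t=x_t$. Then $\pi_{t+6}=\pi_t+\Sigma$, where $\Sigma=x_0+\dots+x_5$.

Choose six independent tight constraints. Each fixes a difference $\pi_{t+h}-\pi_t$, with $h\le3$, at an integer. Represent it by the edge $\{t,t+h\}$ on $\mathbb Z_6$. This multigraph is connected, since otherwise we could shift $\pi$ on one component. So it has exactly one cycle.

Summing along the cycle gives $\omega\Sigma\in\mathbb Z$, where $6\omega$ is its signed length. Independence gives $\omega\ne0$. Also $|\omega|\le2$, since six edges of length three cannot form a cycle. Thus $\Sigma$, all $\pi_t$ and all $x_t$ lie in $\frac12\mathbb Z$.

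Let $O=\{t:x_t\notin\mathbb Z\}$. A tight constraint contains either no element of $O$ or two cyclically consecutive ones. Consider perturbing the coordinates in $O$ with alternating signs. Since $x$ is a vertex, this shows that $|O|$ is odd, and that every gap between consecutive elements of $O$ is spanned by a tight constraint.

This excludes $|O|=1$. For $|O|=3$ it forces all gaps to have length two, which is the asserted form.

If $|O|=5$, rotate the indices so that $0\notin O$. Then $x_5+x_0+x_1=n$ and $x_2+x_3=\mu_2$. But

$$x_2+x_3\le n-x_1=x_5+x_0<\mu_5=\mu_2,$$

where the strict inequality holds because $x_5+x_0$ is not an integer. This is a contradiction. ∎

Such a vertex calls for coding across channel uses, as observed for a single relay in [4]. The vector $x^\circ$ has slack at least one in every inequality of (8). So we may use two rounds, each at an integer point of $\mathcal D$:

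- In round 1, add to $x^\circ$ a symbol $\alpha$ from user 0 to user 1 and a symbol $\beta$ from user 1 to user 0.
- In round 2, add to $x^\circ$ the same symbol $\beta$ from user 1 to user 2 and a symbol $\gamma$ from user 2 to user 1.

In round 2, user 0 desires fewer than $\min\{M_0,n\}$ streams. Generically, $\ker V_0G_0$ therefore strictly contains $\ker G_0$. On the bundle of Lemma 1, the columns of $H_2'U_{21}$ range freely over $\ker V_0G_0$. So we may require $G_0H_2'U_{21}\ne0$.

After removing its own and its decoded signals, user 0 has an antenna that observes $\lambda s_{12}+\lambda's_{21}$ with $\lambda'\ne0$. Change the bases of $U_{12}$ and $U_{21}$ so that these two linear forms involve only the last coordinates. Place $\beta$ and $\gamma$ in those coordinates. User 0 knows $\beta$ from round 1, so it recovers $\gamma$.

The two rounds deliver $2x^\circ$ together with one extra stream on each of $0\to1$, $1\to2$ and $2\to0$. Hence every vertex of $\mathcal D$ is achievable. Time sharing completes the proof of Theorem 2.

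## VI. Conclusion and Future Work

We have determined the spatially normalized linear DoF of the symmetric multi-relay MIMO Y channel, and the unrestricted DoF region for arbitrary antenna numbers. Three questions remain open.

### A. Finite Sizes with Two Relays

For $K=2$ and $4/3<M/N<\theta$, Theorem 1 gives the exact normalized DoF but not the exact criterion at every finite size. We expect the necessary conditions in Theorem 1(b) to be sufficient.

### B. Linear Symbol Extensions

The converse in Theorem 1 concerns a single channel use. It does not cover linear schemes that mix several uses of a constant channel.

### C. More Users

Lemma 6 holds for any number of users. Lemmas 5 and 7 use the structure of the three-user region and would have to be replaced.

## Appendix I: Proof of Lemma 3

For $K=1$, take $S_j=W_i'\oplus W_l'$ and let $L_j$ be the projection onto $W_j'$. Now let $K\ge2$.

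### A. Parameters

Put $E=KN^2-6c^2$. We choose an integer $b$ with $0\le b\le\min\{c,m-c\}$, and put $p=3(c+b)$. For $K\ge3$, take $b=0$.

For $K=2$, put $\zeta=n-3c$ and $z_0=n-p=\zeta-3b$. Then $E=\zeta^2/2+3c\zeta-3c^2/2$.

- Suppose $N\ge9c/5$. Padding with zero coordinates preserves the required properties, so we may assume $N\le2c$. Take $b=0$. Then $3c/5\le\zeta\le c$, which gives $E>\zeta^2$.
- Otherwise $\zeta<3c/5$. Take $b=\min\{m-c,\lceil\zeta/3\rceil\}$, so that $z_0^+=z$. The inequality $E>0$ excludes $\zeta=0$. If $\zeta=1$, then $c=2$ and $n=7$, which is impossible. So $\zeta\ge2$, and hence $z_0>-\zeta$.

In both cases,

$$E>z_0^+\zeta,\qquad \zeta\le c,\qquad |z_0|\le\zeta\ \text{ with equality only if }b=0. \tag{11}$$

### B. A Dimension Count

Write $\mathbb C^p=\bigoplus_j(D_j\oplus D_j')$ with $\dim D_j=c-b$ and $\dim D_j'=2b$. The spaces $\Lambda_j=D_i\oplus D_l\oplus D_j'$ have dimension $2c$.

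Let $\Pi$ be the space of tuples $(A,L_0,L_1,L_2)$ with $A\in\mathbb C^{n\times p}$ and $L_j\in\mathbb C^{c\times n}$. Consider the linear equations

$$L_jFA\Lambda_j=0\quad(j=0,1,2),\qquad F\in\mathcal F. \tag{12}$$

Over a dense open subset of $\Pi$, the solutions form a vector bundle $\mathcal B$ of rank at least $E$. We claim that $F$ is invertible at a generic point of $\mathcal B$.

Let $r=\operatorname{rank}F$ and $I_j=FA\Lambda_j$. Define nonnegative integers $\tau,\sigma_j,\eta_j$ by

$$\dim(I_0\cap I_1\cap I_2)=\tau,\quad \dim(I_i\cap I_l)=\tau+\sigma_j,\quad \dim I_j=\tau+\sigma_i+\sigma_l+\eta_j.$$

These integers are constant on a dense open subset of $\mathcal B$. Put $\sigma=\sum\sigma_j$, $\eta=\sum\eta_j$ and $w=\sigma+\eta$. Since $\dim I_j\le2c$ and $FAD_j\subseteq I_i\cap I_l$, we have

$$3\tau+2w-6c\le\eta\le6b. \tag{13}$$

We count the parameters of solutions with these invariants.

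- The matrix $F$, with block ranks $r_k$, has $\sum r_k(2N-r_k)\le KN^2-(n-r)^2/K$ parameters.
- Choose the triple intersection, then the pairwise intersections, and then the $I_j$, all inside $\operatorname{im}F$. The number of parameters is at most
$$\tau(r-\tau)+\sum_j\sigma_j(r-\tau-\sigma_j)+\sum_j\eta_j(r-\dim I_j)\le(\tau+w)(r-\tau)-\frac{w^2}3.$$
Here we used $\sum_j(\sigma_j^2-\sigma_j\eta_j+\eta_j^2)\ge(\sigma^2-\sigma\eta+\eta^2)/3$.
- The conditions $FAD_j\subseteq I_i\cap I_l$ and $FAD_j'\subseteq I_j$ on $A$ have codimension $pr-(c-b)(3\tau+\sigma)-2b(3\tau+2\sigma+\eta)$.
- The conditions $L_jI_j=0$ have codimension $c(3\tau+2\sigma+\eta)$.

Therefore $E\le\dim\mathcal B-\dim\Pi\le\Omega$, where

$$\Omega=KN^2-\frac{(n-r)^2}K-pr+(\tau+w)(r-\tau)-\frac{w^2}3+3b\tau+(3b-c)w-b\eta. \tag{14}$$

Subsections C and D show that $\Omega\ge E$ forces $r=n$, which proves the claim.

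The claim implies the lemma as follows. Consider the solutions of (12) with $F$ invertible and $A$ injective on each $\Lambda_j$. They form a vector bundle over the pairs $(A,F)$, so they form an irreducible variety of dimension $\dim\Pi+E$. This variety contains a dense subset of $\mathcal B$. Hence $\mathcal B$ has rank exactly $E$, and the two varieties share a dense open subset.

At a generic point of that subset, put $S_j=FA\Lambda_j$. The equations (12) are independent there, which gives property 3. Property 2 holds because $S_j\cap S_l\supseteq FAD_i$ and $c-b\ge2c-m$.

The second part of property 1 is an open condition, so one example suffices. Take $F=I$, and let $L_j$ be the projection onto $W_j'$. Let $A$ map $D_j$ onto $c-b$ coordinates of $W_j'$, and $D_j'$ onto the remaining $2b$ coordinates of $W_i'\oplus W_l'$. Then $S_j=W_i'\oplus W_l'$, as required.

### C. The Case $K\ge3$

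Here $b=\eta=0$. By (13), $u=3c-\tau-w$ is nonnegative. Formula (14) becomes

$$E-\Omega=\frac{(n-r)^2}K+u(r-3c)+\frac{u^2-u\tau+\tau^2}3.$$

This is positive if $3c\le r<n$.

Suppose $r<3c$. Put $y=3c-r$ and $t=u+\tau\in[0,3c]$. Since $n^2>6Kc^2$, we have $n>4c$. Hence

$$\frac{(n-r)^2}K=KN^2\Big(1-\frac rn\Big)^2>6c^2\Big(1-\frac r{4c}\Big)^2=\frac38(c+y)^2\ge\frac38\Big(\frac t3+y\Big)^2.$$

The other two terms sum to $t^2/3-u(y+\tau)\ge t^2/3-(t+y)^2/4$. Adding these bounds gives $E-\Omega>(t-y)^2/8\ge0$. So $\Omega\ge E$ forces $r=n$.

### D. The Case $K=2$

Put $v=r-\tau-w$. Formula (14) becomes

$$\Omega=\zeta\tau-\frac{\tau^2}2+z_0v-\frac{v^2}2+\frac{w^2}6+(\zeta-c)w-b\eta.$$

Genericity in $\Pi$ gives two more constraints.

First, $A$ has full rank, so $I_0+I_1+I_2$ has codimension at most $z_0^+$ in $\operatorname{im}F$. Its dimension is at most $\tau+w$. Thus $v\le z_0^+$.

Second, $3c\ge N$, so $\bigcap_j\ker L_j$ meets each relay's coordinate space trivially. Hence $\bigcap_jI_j$ projects injectively into both $\operatorname{im}F_0$ and $\operatorname{im}F_1$. Thus $r\ge2\tau$.

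Define

$$w_0=(\tau-v)^+,\qquad w_1=3c-\tfrac32\tau,\qquad w_2=p-\tfrac32\tau.$$

These constraints and (13) give $w_0\le w\le w_2$ and $\eta\ge2(w-w_1)^+$. Fix $\tau$ and $v$, and let $f(w)\ge\Omega$ be the expression obtained by putting $\eta=2(w-w_1)^+$. It is convex on each side of $w_1$. Substitution gives

$$f(w_2)=E-\frac{(z_0-v)^2}2-\frac{(\zeta+3b)\tau}2-\frac{\tau^2}8,$$

$$f(w_1)=E-\frac{\zeta^2-z_0^2}2-\frac{(z_0-v)^2}2-\frac{\zeta\tau}2-\frac{\tau^2}8.$$

We next show that $f(w_0)<E$. If $\tau\le v$, then $0\le\tau\le v\le z_0^+\le\zeta$, and $f(0)\le z_0^+\zeta<E$.

If $\tau>v$, put $y=z_0^+-v\ge0$ and $\delta=2\zeta-c-z_0^+$. Then

$$\begin{aligned}f(w_0)&=z_0^+\zeta-y(y+\zeta-|z_0|)+w_0(\delta+y)-w_0^2/3\\ &\le z_0^+\zeta+\delta w_0-w_0^2/12\ \le\ z_0^+\zeta+3(\delta^+)^2.\end{aligned}$$

For $\delta\le0$, this is less than $E$ by (11). For $\delta>0$ we must have $b>0$, so $c/2<\zeta<3c/5$ and $3\delta\le\zeta$. Then $f(w_0)\le(2\zeta-c)\zeta$. This is less than $E$, because the difference $4c\zeta-\frac32(\zeta^2+c^2)$ is positive in that range.

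Finally, (11) gives $f(w_1)<E$ unless $w_1=w_2$. By convexity, $\Omega\ge E$ forces $w=w_2$, $\tau=0$ and $v=z_0$. Therefore $r=p+z_0=n$. ∎

## Appendix II: Proof of Lemma 4

Multiply all of $M,N,d$ by 6. Put

$$b=m-c,\qquad a=c-b,\qquad p=3m=2N-z.$$

The hypotheses give $\sqrt3c<N<1.8c$ and $z+3b=2N-3c<0.6c$. In particular, $a>0.8c>z$.

Write $\mathbb C^p=\Gamma_0\oplus\Gamma_1\oplus\Gamma_2$ and $\Gamma_i=D_i\oplus D_{ij}\oplus D_{il}$, with summands of dimensions $a,b,b$. Put

$$\widehat Q_{ij}=D_i\oplus D_{ij},\qquad \Lambda_j=\widehat Q_{ij}\oplus\widehat Q_{lj}.$$

Let $\widehat L_{ij}$ be spanned by the coordinate functionals of $D_j\oplus D_{ji}$. Let $\mathcal N=\bigoplus_{i\ne j}\widehat Q_{ij}\otimes\widehat L_{ij}$. Thus $\mathcal N$ consists of the $p\times p$ matrices that map each $D_j$ into $\Lambda_j$ and each $D_{ji}$ into $\widehat Q_{ij}$.

### A. A Subspace Inequality

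We construct an injective $A\in\mathbb C^{n\times p}$ such that

$$a\sum_j\dim(W\cap A\Lambda_j)+b\sum_{i\ne j}\dim(W\cap A\widehat Q_{ij})\le N\dim W \tag{15}$$

whenever $W$ is a direct sum of subspaces of the two relays' coordinate spaces. The chaining of $2\times2$ blocks below resembles the spectral tetris construction of [13].

Write $\mathsf P_S$ for the orthogonal projection onto $S$, and put

$$\mathsf H=a\sum_j\mathsf P_{A\Lambda_j}+b\sum_{i\ne j}\mathsf P_{A\widehat Q_{ij}}.$$

Place the images under $A$ of the coordinate vectors in mutually orthogonal pieces of three kinds.

1. There are $3(a-z)/2$ planes, each spanned by one vector from $D_i$ and one from $D_j$. On such a plane $\mathsf H$ has eigenvalues $2c\pm m\cos\phi$, where $\phi$ is the angle between the vectors.
2. There are $3b$ planes, each spanned by one vector from $D_{ij}$ and one from $D_{il}$. The eigenvalues are $c\pm c\cos\phi$.
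3. There are $z$ four-dimensional pieces. Each contains one vector $(1,\varepsilon v_i,0)$ from each $D_i$, where $v_0,v_1,v_2\in\mathbb R^2$ form a triangle. As $\varepsilon\to0$, two eigenvalues tend to $p$ and $0$. On the middle plane, $\mathsf H$ tends to $a$ times the sum of the projections onto the three side directions. This limit has trace $3a$, and by varying the triangle one eigenvalue can be given any value in $(0,3a)$.

The dimensions sum to $n$. We have $p-N$ adjustable planes, with traces $4c$, $2c$ or $3a$.

Give each plane a *step* equal to its trace minus $2N$. Steps of the first kind lie in $(0,0.54c)$, and the others lie in $(-1.6c,0)$. The steps sum to $6c^2+z^2-2N^2<0$. Shrink the negative steps by a common factor so that the sum is zero.

Order the planes as follows. Start from $x=0$. Take a positive step if $x\le c/2$ and one remains; otherwise take a negative step. Add the step to $x$ and repeat. Positive steps then start in $[-1.1c,\,0.5c]$, and negative steps start in $[0,\,1.04c]$.

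Give the plane whose step starts at $x$ the eigenvalue $N-x$. This value lies in $(c,3c)$ for the first kind and in $(0,2c)$ for the others, so it is attainable. If the step ends at $x'$, the plane's other eigenvalue is at most $N+x'$. Pair this eigenvalue with the eigenvalue $N-x'$ of the next plane, cyclically. Also pair each $p$ with a $0$. Every pair has sum at most $2N$.

For each pair, with orthonormal eigenvectors $g$ and $g'$, assign $(g+g')/\sqrt2$ to relay 0 and $(g-g')/\sqrt2$ to relay 1. In these coordinates, both diagonal blocks of the limit of $\mathsf H$ are at most $NI$. The left side of (15) is therefore at most

$$\operatorname{tr}(\mathsf P_W\mathsf H)\le N\dim W+o(1),$$

uniformly in $W$. Both sides of (15) are integers, so (15) holds for small $\varepsilon>0$.

### B. Independent Rows and Columns

For $A\in\mathbb C^{n\times p}$ and $B\in\mathbb C^{p\times n}$, let $A_k$ and $B_k$ be the block row and block column of relay $k$. Call $(A,B)$ *separating* if the map

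$$X\mapsto(A_0XB_0,\ A_1XB_1) \tag{16}$$

is injective on $\mathcal N$.

We use the following form of [12, Thm. 1.4]. Let $\mathcal E$ be a linear space of maps between finite-dimensional complex spaces. Suppose $\dim\operatorname{span}(\mathcal EV)\ge\dim V$ for every subspace $V$ of the domain. Then $\mathcal E\otimes\mathbb C^{t\times t}$ contains an injective map for some $t$. The cited theorem treats square matrices, and the rectangular case follows by adjoining arbitrary columns.

Fix $A$ satisfying (15), and let $\mathcal E$ consist of the maps (16) as $B$ varies. For a subspace $V\subseteq\mathcal N$, let $W^{(k)}$ be spanned by the columns of all $A_kX$ with $X\in V$. Put $W=W^{(0)}\oplus W^{(1)}$. Then $\operatorname{span}(\mathcal EV)$ has dimension $N\dim W$. Counting column by column, $\dim V$ is at most the left side of (15).

So the cited theorem applies. It gives a separating pair, with block rows $I_t\otimes A_k$, after all parameters are multiplied by some $t$. Make this multiplication. Since injectivity is open, a generic pair $(A,B)$ is then separating.

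### C. Construction of a Transversal Channel

The variety $\{BA=I_p\}$ is irreducible and projects dominantly to each factor. Choose $s$ generic points $(A^{(\alpha)},B^{(\alpha)})$ of it. Then $(A^{(\alpha)},B^{(\beta)})$ is separating whenever $\alpha\ne\beta$.

Let $A$ and $B$ now be the direct sums of these matrices, with the coordinates of each relay grouped together. Replace $\Gamma_i$, $\widehat Q_{ij}$ and $\widehat L_{ij}$ by their $s$-fold sums, and $\mathcal N$ accordingly. Then $BA=I$, and the kernel of (16) contains only matrices that are block diagonal in the copy index $\alpha$.

Let $\widehat L_{ij}'\subset\widehat L_{ij}$ consist of the rows whose $s$ components sum to zero. It has dimension $(s-1)c$ and contains no nonzero row supported on one copy. Choose any $\widehat Q_{ij}'\subset\widehat Q_{ij}$ of the same dimension. Then (16) is injective on $\bigoplus\widehat Q_{ij}'\otimes\widehat L_{ij}'$. By duality, the map (9) formed with the spaces $A\widehat Q_{ij}'$ and $\widehat L_{ij}'B$ is onto.

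Choose a matrix $T$ with zero diagonal blocks whose block $\Gamma_i\to\Gamma_j$ has kernel $\widehat Q_{ij}'$ and left kernel $\widehat L_{ij}'$. For small $\varepsilon\ne0$, put

$$Z_i=A(I+\varepsilon T)\Gamma_i,\qquad Y_j=\{y:\ By\in\Gamma_i\oplus\Gamma_l\}.$$

These spaces have dimensions $sm$ and $sM$, and

$$Z_i\cap Y_j=A(I+\varepsilon T)\widehat Q_{ij}',\qquad (Z_i+Y_j)^\perp=\widehat L_{ij}'B.$$

They define a regular channel with parameter $(s-1)c$. For small $\varepsilon$ it is transversal by continuity. By Lemma 2, $sd-c/3$ is feasible for $(sM,sN,2)$. Restoring the scaling factors, which do not depend on $s$, proves Lemma 4. ∎
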